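\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\bf\Large A dimension-free form of Rogers' covering bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that congruent copies of a convex body cover $\R^n$ with density $O(k\ln 2k)$ whenever no $k+1$ of its principal axes lie within a factor $(2n)^{2\log^* n}$ of each other. Rogers' bound $O(n\ln n)$ from 1957 is the case $k=n$. For all $k\le n$ there is an ellipsoid that satisfies this condition and requires density $\Omega(k)$. We also prove that every convex body, in every dimension, has an affine image whose congruent copies cover space with density less than $\e=2.718...$\,.
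\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $K\subseteq\R^n$ be a convex body. A \emph{covering} by $K$ is a family $\mathcal C$ of congruent copies of $K$ whose union is $\R^n$. Its \emph{density} is
\begin{align*}
\limsup_{r\to\infty}\ \frac{\vol(K)}{(2r)^n}\cdot\big|\{K'\in\mathcal C\colon K'\cap[-r,r]^n\neq\emptyset\}\big|.
\end{align*}
The infimum of the densities of all coverings by $K$ is the \emph{covering density} $\theta(K)$. Allowing only translates of $K$, or only translates by the points of a lattice, gives $\theta_T(K)$ and $\theta_L(K)$ respectively. Thus
\begin{align*}
1\le\theta(K)\le\theta_T(K)\le\theta_L(K).
\end{align*}
The last two quantities are affine invariants, while $\theta(K)$ is not. In the definitions of $\theta$ and $\theta_T$ it is enough to consider periodic coverings, since one can take the copies that meet a large cube and repeat them.

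How large these densities must be in high dimensions is a classical question (see~\cite{Rog64}). Rogers~\cite{Rog57} proved that $\theta_T(K)\le(1+o(1))n\ln n$ for every $K$. For the Euclidean ball $B^n$, Dumer~\cite{Dum07} halved this bound, and Coxeter--Few--Rogers~\cite{CFR59} proved that $\theta(B^n)\ge(\e^{-3/2}+o(1))n$. Rogers' bounds for lattices~\cite{Rog59} were improved by Ordentlich--Regev--Weiss~\cite{ORW22} for general bodies and by Gao--Liu--Pikhurko--Sun~\cite{GLPS} for the ball. Very recently, Li--Liu~\cite{LL26} determined the maximum of $\theta_L(K)$ up to a power of $\ln\ln n$, and two preprints of OpenAI~\cite{OAI1,OAI2} show that the maxima of $\theta_L(K)$ and $\theta_T(K)$ both have order $n\ln n$.

For the ball, the gap between $n$ and $n\ln n$ remains open (see~\cite{BGLPS}), and we do not close it. We ask instead whether these bounds have to grow with the dimension at all. We show that, once rotations are allowed, the dimension in Rogers' bound can be replaced by the number of directions in which $K$ has comparable size.

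By the \emph{axes} of $K$ we mean the lengths $a_1\le\dots\le a_n$ of the semi-axes of its \emph{John ellipsoid}, the ellipsoid of largest volume contained in $K$. Let $L_m$ be the $m$-th iterate of $x\mapsto\max\{1,\ln x\}$, and let $\log^* n$ be the least $m\ge1$ with $L_m(n)=1$. We write $[n]\coloneqq\{1,\dots,n\}$.

\begin{theorem}\label{THM:main}
Let $k\in[n]$ and $m\ge1$ be integers, and let $K\subseteq\R^n$ be a convex body whose axes satisfy
\begin{align}\label{equ:gap}
a_{i+k}\ge(2n)^{2m}a_i\quad\text{for every } i\in[n-k].
\end{align}
Then
\begin{align*}
\theta(K)\le16k\ln(12k^3)+12L_m(n).
\end{align*}
In particular, if~\eqref{equ:gap} holds with $m=\log^* n$, then $\theta(K)=O(k\ln 2k)$.
\end{theorem}

All implied constants in this paper are absolute. The coverings in Theorem~\ref{THM:main} use at most $m+1$ orientations of $K$, and no symmetry or smoothness is assumed. For $k=n$ the hypothesis is empty, and the statement is Rogers' theorem up to the constant.

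Our second result extends the linear lower bound of Coxeter--Few--Rogers to arbitrarily rotated ellipsoids.

\begin{theorem}\label{THM:lower}
There is a constant $c>0$ such that every ellipsoid $E\subseteq\R^n$ with axes $a_1\le\dots\le a_n$ satisfies
\begin{align*}
\theta(E)\ge c\sum_{i=1}^n\Big(\frac{a_1}{a_i}\Big)^2.
\end{align*}
\end{theorem}

Thus, if the axes of $E$ come in blocks of $k$ equal lengths and~\eqref{equ:gap} holds with $m=\log^* n$, then
\begin{align*}
ck\le\theta(E)=O(k\ln 2k)
\end{align*}
in every dimension $n\ge k$. So Theorem~\ref{THM:main} is best possible up to the factor $\ln 2k$, which is the same gap that remains for the $k$-dimensional ball.

When all axes are far apart, the constant can be made small.

\begin{theorem}\label{THM:e}
For every $n\ge2$ and $\varepsilon>0$ there is $\rho$ such that every convex body $K\subseteq\R^n$ with $a_{i+1}\ge\rho a_i$ for all $i\in[n-1]$ satisfies
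\begin{align*}
\theta(K)\le\Big(1+\frac1{n-1}\Big)^{n-1}+\varepsilon.
\end{align*}
In particular, every convex body has an affine image $K'$ with $\theta(K')<\e$.
\end{theorem}

These theorems have the following consequences. The first says how much distortion suffices for a given saving over Rogers' bound. The second determines the largest possible gain from allowing rotations.

\begin{corollary}\label{COR}
The following hold for $n\ge2$.
\begin{enumerate}
\item[(i)] For every $j\in[n]$, every convex body $K\subseteq\R^n$ has an affine image $K'$ with
\begin{align*}
B^n\subseteq K'\subseteq(2n)^{2j}B^n\quad\text{and}\quad\theta(K')=O\Big(\frac{n\ln n}{j}\Big).
\end{align*}
If $K$ is a ball, then this image also satisfies $\theta(K')\ge cn/j$.
\item[(ii)] The suprema of $\theta_T(K)/\theta(K)$ and of $\theta_L(K)/\theta(K)$ over all convex bodies $K\subseteq\R^n$ both have order $n\ln n$.
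\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{COR}]
For (i), let $k\coloneqq\lceil n/j\rceil$. Choose $K'$ so that its John ellipsoid $E$ is centred at the origin and has axes $a_i=(2n)^{2\lfloor(i-1)/k\rfloor}$. John's theorem~\cite{John} gives $E\subseteq K'\subseteq nE$, which implies the stated inclusions. Now apply Theorem~\ref{THM:main} with $m=1$, and Theorem~\ref{THM:lower}.

The upper bound in (ii) follows from $\theta(K)\ge1$ and $\theta_L(K)=O(n\ln n)$~\cite{OAI1}. By~\cite{OAI2}, for all large $n$ there is a body with $\theta_T(K)=\Omega(n\ln n)$. Its affine image from Theorem~\ref{THM:e} gives the lower bound.
\end{proof}

By (i), polynomial distortion improves Rogers' bound by any prescribed constant factor, for every body. Taking $j=\lceil\ln^2n\rceil$ gives ellipsoids of quasi-polynomial axis ratio that cover with density $O(n/\ln n)$, which is impossible for balls.

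The starting point of our construction is due to A.~Bezdek--Kuperberg~\cite{BK91} for packings and G.~Fejes T\'oth--Kuperberg~\cite{FTK95} for coverings: after a suitable linear map, thin bodies placed along the tunnels of an arrangement become congruent to its members. The latter authors proved in this way that, for $n\ge3$, every strictly convex body has an affine image with $\theta<\theta_L$. We combine this idea with Rogers' random coverings at several scales. The step that removes the dimension is Lemma~\ref{LEMMA:fibre}. It shows that, for any convex body, covering a $k$-dimensional flat periodically can be reduced to covering $(12k^3)^k$ test points.

Section~\ref{SEC:main} derives Theorem~\ref{THM:main} from that lemma, which is proved in Section~\ref{SEC:fibre}. Theorems~\ref{THM:lower} and~\ref{THM:e} are proved in Sections~\ref{SEC:lower} and~\ref{SEC:e}. Section~\ref{SEC:remarks} discusses what is left open.

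%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}

We need two known results. The second is the converse of Cauchy's interlacing theorem.

\begin{lemma}[Rogers~\cite{Rog57}]\label{LEMMA:Rogers}
For $n\ge3$, every convex body $K\subseteq\R^n$ satisfies $\theta_T(K)\le n\ln n+n\ln\ln n+5n$.
\end{lemma}

For $n=2$, an inscribed parallelogram gives $\theta_T(K)\le2$. Hence $\theta_T(K)<n^3$ for all $n\ge2$. These bounds also settle the case $k=n$ of Theorem~\ref{THM:main}, so we assume from now on that $k<n$.

\begin{lemma}[Fan--Pall~\cite{FP57}]\label{LEMMA:FP}
Let $\alpha_1\le\dots\le\alpha_n$ and $\beta_1\le\dots\le\beta_{n-k}$ be reals with $\alpha_i\le\beta_i\le\alpha_{i+k}$ for $i\in[n-k]$. Then some real symmetric matrix with eigenvalues $\alpha_1,\dots,\alpha_n$ has $\operatorname{diag}(\beta_1,\dots,\beta_{n-k})$ as its upper left block.
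\end{lemma}

Write $\R^n=H\oplus F$, where $H$ is spanned by the first $n-k$ coordinate vectors and $F$ by the last $k$. Let $\pi$ be the orthogonal projection onto $H$. For subsets of $H$, volume means $(n-k)$-dimensional volume. Given a convex body $K$ with axes $a_1\le\dots\le a_n$, define
\begin{align*}
U\coloneqq\Big\{w\in H\colon\sum_{i=1}^{n-k}\frac{w_i^2}{a_i^2}\le1\Big\}.
\end{align*}
For $S\subseteq H$ and $r>0$, let $S^{(r)}$ be the open set $S+r\cdot\operatorname{int}U$, the interior being taken in $H$.

The next fact says that rotating $K$ changes the scale of its shadow on $H$, in all directions at once.

\begin{fact}\label{FACT:rotation}
Let $t\ge1$ satisfy $ta_i\le a_{i+k}$ for all $i\in[n-k]$. Then $K$ has a congruent copy $K_t$ that contains the origin and satisfies
\begin{align*}
tU\subseteq\pi(K_t)\subseteq ntU.
\end{align*}
\end{fact}

\begin{proof}[Proof of Fact~\ref{FACT:rotation}]
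Let $M$ be the matrix given by Lemma~\ref{LEMMA:FP} for $\alpha_i=a_i^2$ and $\beta_i=t^2a_i^2$. The ellipsoid $E\coloneqq M^{1/2}B^n$ has axes $a_1,\dots,a_n$, so it is the John ellipsoid of a rotated and translated copy $K_t$ of $K$. The support function of $E$ is $u\mapsto\langle Mu,u\rangle^{1/2}$. Restricting it to $H$ shows that $\pi(E)=tU$. Finally, $E\subseteq K_t\subseteq nE$.
\end{proof}

Our coverings are assembled from the following pieces.

\begin{definition}[Stack]
Let $K'$ be a congruent copy of $K$, let $x\in\R^n$, and let $\Gamma\subseteq F$ be a lattice of rank $k$. The family $\{K'+x+\gamma\colon\gamma\in\Gamma\}$ is a \emph{stack} of $K'$. Its \emph{weight} is $\vol(K)/\det(\Gamma)$, where $\det(\Gamma)$ is the covolume of $\Gamma$ in $F$.
\end{definition}

Suppose that finitely many stacks, of total weight $W$, cover $Q+F$ for a cube $Q\subseteq H$. Repeat them along the lattice tiling of $H$ by $Q$. Each stack becomes a lattice arrangement, whose density is the weight of the stack divided by $\vol(Q)$. Therefore
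\begin{align}\label{equ:stacks}
\theta(K)\le W/\vol(Q).
\end{align}

The following lemma is the key to the proof. Its bound on $|Y|$ depends neither on $n$ nor on the shape of the body. We prove it in Section~\ref{SEC:fibre}.

\begin{lemma}\label{LEMMA:fibre}
Let $A\subseteq\R^n$ be a convex body and $F$ a $k$-dimensional subspace. Then there are a lattice $\Gamma\subseteq F$ of rank $k$, a set $Y\subseteq F$ with $|Y|=(12k^3)^k$, and a compact set $D\subseteq F$ containing the origin, such that $Y+\Gamma+D=F$ and the image of
\begin{align*}
A^-\coloneqq\{x\in\R^n\colon x+D\subseteq A\}
\end{align*}
in $\R^n/\Gamma$ has volume at least $\vol(A)/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $t_j\coloneqq(2n)^{2j}$. By~\eqref{equ:gap}, Fact~\ref{FACT:rotation} provides copies $K_{t_0},\dots,K_{t_m}$. Let $N\coloneqq(12k^3)^k$ and $b\coloneqq8\ln N$, and define
\begin{align*}
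c_0\coloneqq n^3\quad\text{and}\quad c_j\coloneqq b+4\ln c_{j-1}\quad\text{for } j\ge1.
\end{align*}

\begin{claim}\label{CLAIM:induction}
Let $0\le j\le m$. For every bounded set $S\subseteq H$, the set $S+F$ can be covered by finitely many stacks of $K_{t_0},\dots,K_{t_j}$ of total weight at most $c_j\vol\big(S^{(2nt_j)}\big)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:induction}]
We use induction on $j$. Since $\theta_T(K_1)<n^3$, there is $p>0$ and a $(p\Z)^n$-periodic covering by translates of $K_1$ with density at most $c_0$. It splits into stacks with the lattice $(p\Z)^n\cap F$. Shift it by a uniformly random vector of $[0,p)^n\cap H$, and keep the stacks that meet $S+F$. If the stack containing $K_1+x$ is kept, then
\begin{align*}
\pi(x)\in S-\pi(K_1)\subseteq S^{(2n)}.
\end{align*}
So the expected total weight of the kept stacks is at most $c_0\vol(S^{(2n)})$. This proves the case $j=0$.

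Now let $j\ge1$ and $t\coloneqq t_j$. Apply Lemma~\ref{LEMMA:fibre} to $A\coloneqq(1-\frac1{2n})K_t$, obtaining $\Gamma$, $Y$, $D$ and $A^-$. We have $\vol(A)\ge\vol(K)/2$, so the image of $A^-$ in $\R^n/\Gamma$ has volume at least $\vol(K)/4$.

Let $\Omega\coloneqq S^{(2nt)}$ and $\lambda\coloneqq4\ln(Nc_{j-1})$. Take a Poisson process of intensity $\lambda/\vol(K)$ on $(\Omega+F)/\Gamma$, and let $X\subseteq\R^n$ be its preimage. The translates of $K_t$ by $X$ form finitely many stacks, whose total weight $W$ satisfies
\begin{align*}
\mathbb E[W]=\lambda\vol(\Omega).
\end{align*}

Call $w\in S^{(nt)}$ \emph{bad} if $w+y\notin X+A^-$ for some $y\in Y$, and let $\mathcal B$ be the set of bad points. Since $\pi(A^-)\subseteq\pi(K_t)\subseteq ntU$, the set $w+y-A^-$ lies in $\Omega+F$ whenever $w\in S^{(nt)}$. Hence it misses $X$ with probability at most $\e^{-\lambda/4}$. The union bound over $Y$ and Fubini's theorem give
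\begin{align*}
\mathbb E[\vol(\mathcal B)]\le N\e^{-\lambda/4}\vol(\Omega)=\vol(\Omega)/c_{j-1}.
\end{align*}
We can therefore fix an outcome with
\begin{align}\label{equ:outcome}
W+c_{j-1}\vol(\mathcal B)\le(\lambda+1)\vol(\Omega)\le c_j\vol(\Omega).
\end{align}

Suppose that $w\in S^{(nt)}$ is not bad. As $X$ is $\Gamma$-periodic, we have
\begin{align*}
w+F=w+Y+\Gamma+D\subseteq X+A^-+D\subseteq X+A.
\end{align*}
Add $\frac1{2n}K_t$ to both sides. Since $A+\frac1{2n}K_t=K_t$ and $tU\subseteq\pi(K_t)$, we obtain
\begin{align}\label{equ:tube}
w+\tfrac{t}{2n}U+F\subseteq X+K_t.
\end{align}

Let $R\coloneqq\{w\in S\colon w+F\not\subseteq X+K_t\}$. By~\eqref{equ:tube} and the symmetry of $U$, every point of $R^{(t/(2n))}$ is bad. Also $t/(2n)=2nt_{j-1}$. By the induction hypothesis, $R+F$ can be covered by stacks of $K_{t_0},\dots,K_{t_{j-1}}$ of total weight at most $c_{j-1}\vol(\mathcal B)$. Together with $X+K_t$ they cover $S+F$, and~\eqref{equ:outcome} bounds the total weight.
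\end{proof}

Apply Claim~\ref{CLAIM:induction} with $j=m$ to a cube $Q\subseteq H$. As the side of $Q$ tends to infinity, $\vol(Q^{(2nt_m)})/\vol(Q)\to1$. Thus~\eqref{equ:stacks} gives $\theta(K)\le c_m$.

It remains to check that $c_j\le2b+12L_j(n)$ for all $j\ge1$. This holds for $c_1=b+12\ln n$. If it holds for $j$, then $c_j\le(2b+12)L_j(n)$, and so
\begin{align*}
c_{j+1}\le b+4\ln(2b+12)+4\ln L_j(n)\le2b+12L_{j+1}(n).
\end{align*}
Here we used $4\ln(2b+12)\le b$, which is true because $b\ge8\ln12>19$. Since $2b=16k\ln(12k^3)$, the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{LEMMA:fibre}}\label{SEC:fibre}

The lattice $\Gamma$ must be sparse enough that $A$ hardly overlaps its $\Gamma$-translates. The cell $D$ must be small enough that $A^-$ contains most of $A$. A single norm controls both requirements. For $v\neq0$, let
\begin{align*}
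\|v\|_A\coloneqq\frac{|v|\cdot\vol_{n-1}(A|v^\perp)}{\vol(A)},
\end{align*}
where $|v|$ is the Euclidean length and $A|v^\perp$ is the orthogonal projection of $A$ onto $v^\perp$. By Cauchy's projection formula, the numerator equals $\frac12\int|\langle v,u\rangle|\,dS_A(u)$, where $S_A$ is the surface area measure of $A$ (see~\cite{Sch14}). So $\|\cdot\|_A$ is a norm.

The following estimate is known (see Schmuckenschl\"ager~\cite{Schm92}), and we include the short proof.

\begin{lemma}\label{LEMMA:overlap}
For every $v\in\R^n$,
\begin{align*}
1-\|v\|_A\le\frac{\vol(A\cap(A+v))}{\vol(A)}\le\e^{-\|v\|_A}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:overlap}]
Let $v\ne0$. For $w\in A|v^\perp$, let $f(w)$ be the length of the chord $A\cap(w+\R v)$. For $s\ge0$,
\begin{align*}
g(s)\coloneqq\frac{\vol(A\cap(A+sv))}{\vol(A)}=\frac1{\vol(A)}\int_{A|v^\perp}\max\{f(w)-s|v|,0\}\,dw.
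\end{align*}
This gives $g(1)\ge1-\|v\|_A$. It also shows that the right derivative of $g$ at $0$ is $-\|v\|_A$. By the Brunn--Minkowski inequality $g$ is log-concave, and $g(0)=1$. Hence $g(1)\le\e^{-\|v\|_A}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEMMA:fibre}]
Among all $k$-tuples of vectors of $F$ with $\|u_i\|_A=1$, choose $u_1,\dots,u_k$ spanning a parallelepiped of maximum volume (an Auerbach basis). Replacing one $u_i$ by another unit vector cannot increase this volume, so
\begin{align}\label{equ:Auerbach}
\Big\|\sum_{i=1}^ks_iu_i\Big\|_A\ge\max_{i\in[k]}|s_i|\quad\text{for all } s\in\R^k.
\end{align}
Identify $F$ with $\R^k$ through this basis, and define
\begin{align*}
\Gamma\coloneqq(3k\Z)^k,\qquad
Y\coloneqq\Big(\tfrac1{4k^2}\Z\cap[0,3k)\Big)^k,\qquad
D\coloneqq\Big[-\tfrac1{8k^2},\tfrac1{8k^2}\Big]^k.
\end{align*}
Then $|Y|=(12k^3)^k$ and $Y+\Gamma+D=F$.

The cube $D$ lies in the convex hull of the $2k$ vectors $\pm u_i/(8k)$. By convexity, $A^-$ contains every $x\in A$ such that all $2k$ points $x\pm u_i/(8k)$ are in $A$. The lower bound in Lemma~\ref{LEMMA:overlap} now gives
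\begin{align*}
\vol(A^-)\ge\Big(1-\frac{2k}{8k}\Big)\vol(A)=\frac34\vol(A).
\end{align*}

At most $(2j+1)^k\le3^{jk}$ vectors of $\Z^k$ have maximum norm $j$. So~\eqref{equ:Auerbach} and the upper bound in Lemma~\ref{LEMMA:overlap} give
\begin{align*}
\sum_{\gamma\in\Gamma\setminus\{0\}}\frac{\vol(A\cap(A+\gamma))}{\vol(A)}
\le\sum_{j\ge1}3^{jk}\e^{-3jk}\le\frac{3}{\e^3-3}<\frac14.
\end{align*}
Delete from $A^-\subseteq A$ all points that lie in $A+\gamma$ for some $\gamma\in\Gamma\setminus\{0\}$. The remaining set has volume at least $\vol(A)/2$, and the quotient map $\R^n\to\R^n/\Gamma$ is injective on it.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{THM:lower}}\label{SEC:lower}

We find an uncovered point by running a Brownian motion that sticks to the faces of a polyhedron. This is the edge-walk of Lovett--Meka~\cite{LM15}, and a similar process drives Klartag's packing bound~\cite{Kla25}. Discrepancy algorithms were used earlier by Jones--McPartlon~\cite{JM20} to bound the density of coverings of a sphere by caps.

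\begin{proof}[Proof of Theorem~\ref{THM:lower}]
In this proof $k\coloneqq\sum_i(a_1/a_i)^2$, which need not be an integer. Since $\theta(E)\ge1$, it suffices to show that $\theta(E)\ge k/25$ when $k$ exceeds an absolute constant. Suppose for a contradiction that $k$ is large and that $\mathcal C$ is a periodic covering by $E$ of density $\vartheta\le k/25$.

Scale so that $a_1=\sqrt n$. A member $C\in\mathcal C$ with centre $p_C$ is then the set $\{x\colon\ell_C(x)\le0\}$, where
\begin{align*}
\ell_C(x)\coloneqq q_C(x-p_C)-\frac n2\quad\text{and}\quad q_C(z)\coloneqq\frac12\langle Q_Cz,z\rangle.
\end{align*}
Here $Q_C$ is symmetric with eigenvalues $\kappa_i\coloneqq(a_1/a_i)^2\in(0,1]$, so $\tr Q_C=k$. For every real $s$,
\begin{align}\label{equ:level}
\vol\{\ell_C\le s\}=\max\{1+2s/n,0\}^{n/2}\vol(E)\le\e^s\vol(E).
\end{align}

Choose $x$ uniformly at random in a fundamental domain of the period lattice. Let
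\begin{align*}
h_C(z)\coloneqq\ell_C(x)+\langle\nabla\ell_C(x),z\rangle,
\quad\text{so that}\quad
\ell_C(x+z)=h_C(z)+q_C(z).
\end{align*}
Put $\tau\coloneqq\ln k$ and $T\coloneqq2\tau/k$. Let $(W_t)$ be a standard Brownian motion in $\R^n$, independent of $x$.

\begin{claim}\label{CLAIM:count}
For all $s\in\R$ and $0\le t\le4T$,
\begin{align*}
\mathbb E\big|\{C\colon h_C(W_t)\le s\}\big|\le2\vartheta\,\e^{s+kt/2}.
\end{align*}
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:count}]
The inequality $h_C(W_t)\le s$ says that $\ell_C(x+W_t)\le s+q_C(W_t)$. Condition on $W_t$. The point $x+W_t$ is uniform modulo the period lattice, and $q_C$ is the same for all $C$ in one orbit of this lattice. Apply~\eqref{equ:level} to each orbit and then average over $W_t$. This bounds the expectation by
\begin{align*}
\vartheta\,\e^s\,\mathbb E\big[\e^{q_C(W_t)}\big]
=\vartheta\,\e^s\prod_{i=1}^n(1-t\kappa_i)^{-1/2}
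\le\vartheta\,\e^{s+kt/2+kt^2/2},
\end{align*}
where we used $-\ln(1-u)\le u+u^2$ for $0\le u\le1/2$. For large $k$ we have $t\le1/2$ and $kt^2/2\le32\tau^2/k\le\ln2$.
\end{proof}

Let $\mathcal E_1$ be the event that $\ell_C(x)\le1-\tau$ for some $C$. By~\eqref{equ:level},
\begin{align}\label{equ:E1}
\mathbb P[\mathcal E_1]\le\vartheta\,\e^{1-\tau}=\e\vartheta/k.
\end{align}
We now define a process $(Z_t)$. On $\mathcal E_1$, let $Z_t\coloneqq0$ and $P_t\coloneqq0$. Otherwise, consider the convex set
\begin{align*}
\mathcal P\coloneqq\{z\in\R^n\colon h_C(z)\ge1-\tau\text{ for all } C\in\mathcal C\}.
\end{align*}
As $|p_C|\to\infty$, the value $\ell_C(x)$ grows quadratically and $|\nabla\ell_C(x)|$ only linearly. So the bounding hyperplanes form a locally finite family, and the origin is an interior point of $\mathcal P$.

Let $Z_0\coloneqq0$ and $dZ_t=P_t\,dW_t$, where $P_t$ is the orthogonal projection onto the linear space parallel to the smallest face of $\mathcal P$ containing $Z_t$. In other words, $Z_t$ moves as a Brownian motion in its current face until it hits the relative boundary, and then continues in the smaller face. The face changes at most $n$ times, so the process is well defined and stays in $\mathcal P$. Off $\mathcal E_1$, the rank of $I-P_t$ is at most
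\begin{align*}
N_t\coloneqq\big|\{C\colon h_C(Z_t)\le1-\tau\}\big|.
\end{align*}

Given $x$, the process $h_C(Z_t)$ is a continuous martingale with quadratic variation at most $t|\nabla\ell_C(x)|^2$. Writing it as a time-changed Brownian motion and using the reflection principle, we get
\begin{align}\label{equ:reflection}
\mathbb P[h_C(Z_t)\le s\mid x]\le2\,\mathbb P[h_C(W_t)\le s\mid x]\quad\text{for every } s\in\R.
\end{align}
(If $s\ge h_C(0)$, then the right-hand side is at least $1$.) Also, It\^o's formula gives
\begin{align}\label{equ:Ito}
q_C(Z_t)=M^C_t+\frac12\int_0^t\tr(P_uQ_C)\,du,
\quad\text{where}\quad M^C_t\coloneqq\int_0^t\langle Q_CZ_u,dZ_u\rangle.
\end{align}
Since $0\preceq Q_C\preceq I$, we always have $\tr(P_uQ_C)\le k$. Off $\mathcal E_1$ we also have $\tr(P_uQ_C)\ge k-N_u$.

Call $C$ \emph{near} if $\ell_C(x)\le6\tau$, and \emph{far} otherwise. Define three more events:
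\begin{itemize}
\item $\mathcal E_2$: $\int_0^TN_t\,dt\ge1$;
\item $\mathcal E_3$: $h_C(Z_T)\le0$ for some far $C$;
\item $\mathcal E_4$: $M_T^C\le-1/2$ for some near $C$.
\end{itemize}

\begin{claim}\label{CLAIM:events}
With positive probability, none of $\mathcal E_1,\dots,\mathcal E_4$ occurs.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:events}]
By Markov's inequality, \eqref{equ:reflection} and Claim~\ref{CLAIM:count},
\begin{align*}
\mathbb P[\mathcal E_2]\le\int_0^T4\vartheta\,\e^{1-\tau+kt/2}\,dt\le8\e\vartheta/k.
\end{align*}

If $C$ is far and $h_C(W_T)\le0$, then $h_C(2W_T)=2h_C(W_T)-\ell_C(x)<-6\tau$. The vector $2W_T$ has the same law as $W_{4T}$. So~\eqref{equ:reflection} and Claim~\ref{CLAIM:count} give
\begin{align*}
\mathbb P[\mathcal E_3]\le4\vartheta\,\e^{-6\tau+2kT}=4\vartheta/k^2.
\end{align*}

For $\mathcal E_4$, fix $x$ and $C$, and let $\sigma$ be the first time at which $|M^C_t|=1/2$. For $t\le\min\{\sigma,T\}$, equation~\eqref{equ:Ito} gives
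\begin{align*}
|P_tQ_CZ_t|^2\le2q_C(Z_t)\le1+kT=1+2\tau.
\end{align*}
Hence the quadratic variation of $M^C$ up to time $\min\{\sigma,T\}$ is at most $(1+2\tau)T\le6\tau^2/k$. The exponential martingale inequality yields
\begin{align*}
\mathbb P[\sigma\le T\mid x]\le2\e^{-k/(48\tau^2)}.
\end{align*}
By~\eqref{equ:level}, the expected number of near members is at most $\vartheta k^6$. Thus $\mathbb P[\mathcal E_4]\le2\vartheta k^6\e^{-k/(48\tau^2)}$.

Together with~\eqref{equ:E1} and $\vartheta\le k/25$, these estimates bound the sum of the four probabilities by $9\e/25+o(1)$ as $k\to\infty$, uniformly in $n$. This is less than $1$ for large $k$.
\end{proof}

Fix an outcome as in Claim~\ref{CLAIM:events}. If $C$ is far, then $\ell_C(x+Z_T)\ge h_C(Z_T)>0$. If $C$ is near, then $Z_T\in\mathcal P$ and~\eqref{equ:Ito} give
\begin{align*}
\ell_C(x+Z_T)=h_C(Z_T)+q_C(Z_T)
\ge(1-\tau)+M_T^C+\tau-\frac12\int_0^TN_t\,dt>0.
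\end{align*}
So no member of $\mathcal C$ contains $x+Z_T$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{THM:e}}\label{SEC:e}

We use the notation of Section~\ref{SEC:main} with $k=1$, and put
\begin{align*}
\mu\coloneqq\Big(\frac n{n-1}\Big)^{n-1}<\e\quad\text{and}\quad\delta\coloneqq\e^{-1}n^{-2n}.
\end{align*}
When $F$ is a line, a single stack already covers a cylinder efficiently. The next lemma makes this precise. It is a variant of the classical estimates for cylinders inscribed in a convex body (cf.\ Macbeath~\cite{Mac51}).

\begin{lemma}\label{LEMMA:cylinder}
Let $K_t$ be as in Fact~\ref{FACT:rotation}. Then there is a convex body $G\subseteq H$ with $\delta tU\subseteq G\subseteq2ntU$ such that $G+F$ is covered by one stack of $K_t$ of weight at most $\mu\vol(G)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:cylinder}]
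Let $d\coloneqq n-1$. For $w\in\pi(K_t)$, let $f(w)$ be the length of $K_t\cap(w+F)$. The function $f$ is concave. Let $V(s)\coloneqq\vol\{f\ge s\}$. By the Brunn--Minkowski inequality, $\varphi\coloneqq V^{1/d}$ is concave on $[0,\max f]$.

Choose $h>0$ maximising $hV(h)$. Then $\varphi(s)\le\varphi(h)(h/s)^{1/d}$ for all $s>0$. For $s\in[0,\max f]$ and small $u>0$, concavity gives
\begin{align*}
\varphi(h)+u\big(\varphi(s)-\varphi(h)\big)\le\varphi\big(h+u(s-h)\big)\le\varphi(h)\Big(1+\frac{u(s-h)}h\Big)^{-1/d}.
\end{align*}
Comparing derivatives at $u=0$, we obtain $\varphi(s)\le\varphi(h)(n-s/h)/d$. In particular $\max f\le nh$ and $V(0)\le\mu V(h)$. Moreover,
\begin{align*}
\vol(K)=\int_0^{\max f}V(s)\,ds\le V(h)\int_0^{nh}\Big(\frac{n-s/h}{d}\Big)^{d}ds=\mu hV(h).
\end{align*}
Let $G\coloneqq\{f\ge h\}$. The stack of $K_t$ with spacing $h$ covers $G+F$, and its weight is $\vol(K)/h\le\mu\vol(G)$.

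Take coordinates in $H$ in which $U$ is the unit ball. We have $G\subseteq ntU$ and $\vol(G)\ge V(0)/\e\ge\vol(tU)/\e$. So each axis of $G$ is at most $nt$, and by John's theorem their product is at least $t^d/(\e d^d)$. It follows that each axis is at least $\delta t$. Translating $G$ and the stack so that the John ellipsoid of $G$ is centred at the origin gives the stated inclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:e}]
Choose $\eta\in(0,1/2]$ with $\nu\coloneqq\mu/(1-\eta)<\mu+\varepsilon$. Define
\begin{align*}
x_0\coloneqq n^3/\nu>1\quad\text{and}\quad x_j\coloneqq1+\ln x_{j-1}.
\end{align*}
This sequence decreases to $1$, so $\nu x_m\le\mu+\varepsilon$ for some $m$. Let $t_j\coloneqq\big(4n^2/(\eta\delta)\big)^j$ and $\rho\coloneqq t_m$, which depends only on $n$ and $\varepsilon$. If $a_{i+1}\ge\rho a_i$ for all $i$, then Fact~\ref{FACT:rotation} provides $K_{t_0},\dots,K_{t_m}$.

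We show by induction on $j\le m$ that, for every bounded $S\subseteq H$, the set $S+F$ can be covered by finitely many stacks of total weight at most $\nu x_j\vol(S^{(4nt_j)})$. The case $j=0$ follows from the base case of Claim~\ref{CLAIM:induction}.

Let $j\ge1$, $t\coloneqq t_j$ and $\Omega\coloneqq S^{(4nt)}$, and take $G$ from Lemma~\ref{LEMMA:cylinder}. Let $X$ be a Poisson process on $\Omega$ of intensity $\lambda/\vol(G)$, where $\lambda\coloneqq(\ln x_{j-1})/(1-\eta)$. Translating the stack of Lemma~\ref{LEMMA:cylinder} by the points of $X$, we cover $X+G+F$. The total weight $W$ of these stacks satisfies $\mathbb E[W]\le\mu\lambda\vol(\Omega)$.

Let $\mathcal B$ be the set of points of $S^{(2nt)}$ outside $X+(1-\eta/n)G$. For $w\in S^{(2nt)}$, the set $w-(1-\eta/n)G$ lies in $\Omega$ and has volume at least $(1-\eta)\vol(G)$. Hence
\begin{align*}
\mathbb E[\vol(\mathcal B)]\le\e^{-(1-\eta)\lambda}\vol(\Omega)=\vol(\Omega)/x_{j-1},
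\end{align*}
and we can fix an outcome with
\begin{align*}
W+\nu x_{j-1}\vol(\mathcal B)\le(\mu\lambda+\nu)\vol(\Omega)=\nu x_j\vol(\Omega).
\end{align*}

If $w\in S^{(2nt)}\setminus\mathcal B$, then $w+(\eta\delta t/n)U\subseteq X+G$. Since $\eta\delta t/n=4nt_{j-1}$, the set $R\coloneqq S\setminus(X+G)$ satisfies $R^{(4nt_{j-1})}\subseteq\mathcal B$. By the induction hypothesis, $R+F$ can be covered with weight at most $\nu x_{j-1}\vol(\mathcal B)$. This completes the induction.

Taking $S$ to be a large cube and using~\eqref{equ:stacks}, we conclude that $\theta(K)\le\nu x_m\le\mu+\varepsilon$. For the last assertion, take $\varepsilon<\e-\mu$. The John ellipsoid commutes with affine maps, so every convex body has an affine image with axes $\rho,\rho^2,\dots,\rho^n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{SEC:remarks}

Our construction relies on rotations, so it gives no new bound on $\theta_T$ or $\theta_L$, and nothing new for the ball itself. Whether $\theta(B^n)/n$ tends to infinity is still open. Corollary~\ref{COR} does restrict possible proofs. No lower bound $c\,n\ln n$ with a fixed $c>0$ holds for all ellipsoids of polynomial axis ratio, and no linear lower bound holds for all ellipsoids of quasi-polynomial axis ratio.

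Theorem~\ref{THM:main} depends on the largest group of comparable axes, whereas Theorem~\ref{THM:lower} only sees the group of shortest ones. The two agree up to a logarithm for the ellipsoids used above, but not for all ellipsoids. In particular, we have not shown that the ellipsoids in Corollary~\ref{COR}(i) are close to optimal among all those with the same axis ratio. A positive answer to the following would show this up to a power of $\ln n$.

\begin{problem}
Is there a constant $c>0$ such that $\theta(E)\ge ck$ for every ellipsoid $E$ that has $k$ axes within a factor $2$ of each other?
\end{problem}

Theorem~\ref{THM:e} also raises the question of the best universal constant.

\begin{problem}
Determine the supremum, over all dimensions and all convex bodies $K$, of the infimum of $\theta(K')$ over the affine images $K'$ of $K$.
\end{problem}

We know that this supremum is at most $\e$. The ratio $\mu$ between the weight of a stack and the base of the cylinder it covers cannot be improved for a cone whose base is transverse to $F$. A smaller constant would therefore need a better choice of directions, or stacks that cover lines jointly.

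\end{document}
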